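\documentclass[prd,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\arxiv}[1]{arXiv:\href{https://arxiv.org/abs/#1}{#1}}

\begin{document}

\title{Event Horizon Caustics and Creases in Extreme Mass-Ratio Mergers\\ beyond Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the event horizon formed when a black hole of mass $m$ plunges into a non-extremal Kerr black hole of mass $M\gg m$, as an expansion in $\sqrt{m/M}$. The leading order and its first correction are universal: the plunge enters only through a length $D=(E-\Omega L_z)/\kappa$, built from the specific energy and angular momentum of the orbit and the angular velocity and surface gravity of the large hole. Generators entering through the caustic supply a fraction $\frac12+\frac{15\pi}{64}\sqrt{m/D}$ of the area increase, and the caustic has length $4\sqrt{mD}+\frac{15\pi}{32}m\ln(D/m)+O(m)$. At the next order universality fails, and the caustic line opens into a two-dimensional crease. We express the width, orientation and area of the crease in terms of the Teukolsky scalar on a single horizon generator, plus an explicit local term. We show that the crease is present for generic plunges from rest at infinity, even if neither hole spins. Its area is of order $m^2$, with no suppression by $m/M$, and this contribution is missed by the exact $M=\infty$ description of the merger.
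\end{abstract}

\maketitle

\section{Introduction}

Black hole mergers are now observed through their gravitational waves~\cite{LIGO}, and their waveforms can be computed accurately. Analytic control of the strong-field geometry behind these waveforms is much more limited. One of the basic questions about that geometry is how two event horizons become one.

An event horizon is ruled by null geodesics, its \emph{generators}. A generator cannot leave the horizon toward the future, but it can have a past endpoint, and we call the set of these endpoints the \emph{crease set}. In an axisymmetric merger this set is a line of \emph{caustic} points, with a whole cone of generators entering at each. Without symmetry one expects a two-dimensional \emph{crease}, on which generators enter in pairs, bounded by caustic lines~\cite{HusaWinicour,SiinoKoike,GadiouxReall}. Such creases are seen in simulations, and they allow time slicings in which the horizon is briefly toroidal~\cite{Bohn}.

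For extreme mass ratios the horizon can be studied analytically. Hamerly and Chen~\cite{HC} treated a particle of mass-energy $\mu$ falling into a Schwarzschild black hole of mass $M$. At leading order they found a caustic line of length $8\sqrt{\mu M}$, independent of the other details of the plunge, through which half of the area increase enters. They left open the higher orders and the extension to Kerr, for which they suggested that the same geometry would appear. Related leading-order work includes the Rindler approximation of Ref.~\cite{SPR}, the threshold for caustic formation on a general Killing horizon~\cite{AMV}, a numerical study of radial infall~\cite{HussainBooth}, and the horizon memory left by a plunge~\cite{Memory}.

Emparan and Mart\'inez~\cite{EM} instead set $M=\infty$. The horizon is then a null hypersurface in the metric of the small hole alone, and can be found exactly. They also proposed matched asymptotic expansions as a route to finite $M$. The model was extended to a spinning small hole in Ref.~\cite{EMZ}. Gadioux, Hennigar and Reall~\cite{GHR} determined the crease produced by this spin and showed that its area is finite. Without spin there is no crease in the model. Its caustic length and total area increase are infinite; Gadioux and Wang~\cite{GadiouxWang} regulated the latter with a cosmological horizon, and found numerically that the caustic generators always give the largest share. To our knowledge, no correction in the mass ratio has been derived for the crease set of a binary.

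In this paper we derive such corrections, for a geodesic plunge into any non-extremal Kerr black hole. We show that the $M=\infty$ horizon stays accurate along the \emph{entire} caustic, out to distances of order $M$, with a relative error of order $m/M$ up to logarithms. This establishes the suggestion of Ref.~\cite{HC} for Kerr, and it gives the corrections of relative order $\sqrt{m/M}$ in closed form [Eqs.~(\ref{eq:length}) and (\ref{eq:fraction})]. We then compute the part of the order-$m/M$ term that breaks axial symmetry. It opens the caustic into a crease [Eqs.~(\ref{eq:Q}), (\ref{eq:width}) and (\ref{eq:creasearea})] whose area is of the same order as that of the whole spin-induced crease of Ref.~\cite{GHR}.

Several of our tools are borrowed. The description of the crease set by Fermat's principle is that of Siino and Koike~\cite{SiinoKoike}. Our power counting is that of the Penrose limit and its corrections~\cite{Penrose,BFW}. The lens that emerges is a point mass with external shear, known from Chang and Refsdal~\cite{ChangRefsdal,BozzaSereno}, and weighted tidal integrals like ours occur in line-of-sight lensing~\cite{BarKana}.

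The paper is arranged as follows. In Sec.~\ref{sec:metric} we put the metric near one horizon generator into a normal form and express the event horizon through a time delay. In Sec.~\ref{sec:delay} we expand this delay. In Sec.~\ref{sec:crease} we obtain the geometry of the crease and show that it does not vanish. In Sec.~\ref{sec:area} we compute the area carried by new generators, and in Sec.~\ref{sec:conclusions} we conclude. The Appendices contain the coordinate construction, the calculation of the local term, and the error estimates.

\section{Metric near the horizon and location of the event horizon}
\label{sec:metric}

\subsection{The Expansion in the Mass Ratio}
\label{sec:assumptions}

We use units $G=c=M=1$. The large hole has spin $|a|<1$, surface gravity $\kappa$, angular velocity $\Omega$ and horizon Killing field $\chi$. The small hole has rest mass $m$ and may also spin. At leading order it follows a timelike geodesic with four-velocity $u$, specific energy $E$ and specific axial angular momentum $L_z$. This geodesic crosses the future horizon at an event $\cP$, at advanced time $v=0$. The geodesic and both dimensionless spins are held fixed as $m\to0$.

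We call the generator through $\cP$ the \emph{axis}, and normalize its affine tangent $k=d/dV$ by $k\cdot u=-1$. With $V=0$ at $v=-\infty$ we have $\chi=\kappa Vk$. Hence $V=De^{\kappa v}$, where
\beq
\label{eq:D}
D=\frac{\mu}{\kappa m},\qquad \mu\equiv-m\,\chi\cdot u=m(E-\Omega L_z)>0 .
\eeq
Thus $D$ is the affine distance from $\cP$ back to $v=-\infty$, measured in the frame of the small hole. Our expansion parameter is
\beq
\eps=\sqrt m ,
\eeq
and $\tO(\cdot)$ means $O(\cdot)$ up to powers of $\ln\eps$.

We work within the usual framework of matched asymptotic expansions, from which we take three inputs.

(i) Away from the small hole, the metric is smooth and equals Kerr plus the retarded linear field of a point mass plus $O(m^2)$.

(ii) In the rest frame of the small hole, at distances $r\ll1$, the metric is that of the isolated small hole plus a series of terms $m^ir^{j-i}$ with $i\ge0$ and $j\ge2$. The coefficients are smooth in direction and time, and logarithms may occur for $i\ge2$. It is a standard result that the terms with $j=1$ can be removed~\cite{ThorneHartle,Pound}.

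(iii) The large hole is weakly perturbed at early times and settles down at late times. That is, the expansion (i) is uniform as $v\to-\infty$, in the sense stated in Appendix~\ref{app:early}. For $v>0$ the event horizon is a smooth $O(m)$ deformation of the Kerr horizon, with expansion and shear that decay as $v\to\infty$.

\subsection{The Kerr Background}

In Appendix~\ref{app:coords} we construct coordinates $(U,s,x^A)$, $A=1,2$, around the axis in which
\beq
\label{eq:kerr}
g^{\rm Kerr}=\eta+K,\qquad \eta=-2\,dU\,ds+dx\cdot dx ,
\eeq
and which have the following properties.

(a) The horizon is $U=0$, with $U<0$ outside. The $x^A$ are normal coordinates on the space of generators, and $s$ is affine along each generator. The axis is $U=x=0$, and on it $s=V-D$. At $\cP$, $u=\partial_U+\frac12\partial_s$.

(b) $K$ and its first derivatives vanish on the axis.

(c) Give $U$ and $dU$ weight 2, $x$ and $dx$ weight 1, and $s$ and $ds$ weight 0, so that $\eta$ has weight 2. Then $K$ begins at weight 4, and its weight-4 part is invariant under rotations of $x$.

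Property (c) holds on every generator and for every $|a|<1$. It is the reason why the spin of the large hole enters the first two orders only through $D$.

\subsection{Including the Small Hole}

Set $t=s+U/2$, $z=s-U/2$ and $r^2=z^2+|x|^2$. Let $g^\infty$ be the exact metric of the isolated small hole, written so that
\beq
g^\infty=\eta+h^0+O(m^2/r^2),\quad h^0=\frac{2m}{r}\left(\eta+2\,dt^2\right).
\eeq
At $m=0$, the rest-frame coordinates of input (ii) and the coordinates of Eq.~(\ref{eq:kerr}) are both locally inertial at $\cP$, with the same frame. They therefore differ by cubic terms. Such a transformation preserves the condition $j\ge2$ in the region $|t|\lesssim r$, where our rays lie. Inputs (i) and (ii) then combine into
\beq
\label{eq:split}
g=g^\infty+K+J+N ,
\eeq
where $J$ is linear in $m$ and
\beq
\label{eq:bounds}
\partial^nJ=O(mr^{1-n}),\qquad \partial^nN=\tO(m^2r^{-n}).
\eeq
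Near $\cP$ we have $J=J^{(1)}+O(mr^2)$, with $J^{(1)}$ homogeneous of degree one in the coordinates.

We next choose a gauge in which $J$ and $\partial J$ vanish on the axis for $s\ne0$. On each half of the axis, this is the construction of null Fermi coordinates~\cite{BFW} for the metric $\eta+K+J$, starting from the frame at $\cP$. The Christoffel symbols of this metric are $O(m)$ on the axis. The gauge vector and its first two transverse derivatives are therefore of order $ms^2$, $m|s|$ and $m$ there. We extend it off the axis with a cutoff in angle, which gives a vector of order $mr^2$. Its action on $g^\infty-\eta$ is $O(m^2)$, so Eqs.~(\ref{eq:split}) and (\ref{eq:bounds}) are preserved. In this gauge
\beq
\label{eq:Jbound}
J=O\!\left[m\,(U^2+|x|^2)/r\right].
\eeq

Let $W_{AB}$ be the trace-free part of the linear curvature perturbation $\delta R_{sAsB}$ on $U=0$. It is equivalent to the Teukolsky scalar $\psi_0$, and is gauge invariant~\cite{Teukolsky}. On the axis the background Christoffel symbols vanish, and $h^0$ does not contribute because of its rotational symmetry. Hence
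\beq
\label{eq:WJ}
W_{AB}(s)=-\tfrac12\,\partial_{\langle A}\partial_{B\rangle}J_{ss}\quad\text{on the axis},
\eeq
where angle brackets denote the symmetric trace-free part. We show in Appendix~\ref{app:local} that $W_{AB}(s)$ stays bounded as $s\to0^\pm$. With $e=(\partial_1+i\partial_2)/\sqrt2$, the Teukolsky scalar normalized to $\chi$ is
\beq
\label{eq:Psi}
\Psi(v)=(\kappa V)^2\,W_{AB}\,e^Ae^B .
\eeq

\subsection{The Event Horizon as a Minimum}

Fix $s_1>0$ of order unity. By input (iii), the event horizon meets $s=s_1$ in a smooth surface $U=F(x)$, with $F=O(m)$. We want the horizon on an earlier slice $s=-\rho$, where
\beq
\rho=D\left(1-e^{\kappa v}\right),\qquad 0<\rho<D .
\eeq
An event lies outside the black hole if a causal curve from it reaches $s=s_1$ with $U<F$.

Define $-T(x,y)$ to be the largest $U$ for which a causal curve can start at $(U,-\rho,x)$, pass through the transverse position $y$ at $s=0$, and reach $s=s_1$ with $U\le F$. We call $T$ the \emph{time delay}. The horizon is then
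\beq
\label{eq:fermat}
U=-\min_y T(x,y).
\eeq
Each minimizing $y$ labels a generator through the event. The event belongs to the crease set when the minimum is degenerate or is attained more than once~\cite{SiinoKoike}.

\section{Expansion of the Time Delay}
\label{sec:delay}

\subsection{The Reference Horizon}
\label{sec:reference}

We compare the true horizon with the $M=\infty$ horizon, that is, the null hypersurface of $g^\infty$ that becomes a null plane at late times~\cite{EM,EMZ}. We choose the time and direction of this plane so that the height $F_\infty(x)$ of the hypersurface at $s_1$ agrees with $F$, in value and gradient, at $x=0$. The direction then differs from the $z$ axis by $O(m)$. Let $T_\infty$ be the time delay defined by $g^\infty$ and $F_\infty$.

At leading order the null condition is $\dot U=\frac12|\dot x|^2+2m/r$, where a dot means $d/ds$. For $|x|\lesssim\eps$ and $|y|\sim\eps$, the best path runs straight from $x$ to $y$ and then stays at $y$. Integration gives
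\beq
\label{eq:T0}
T_\infty=\frac{|y-x|^2}{2\rho}-4m\ln|y|+{\rm const}+\tO(\eps^3).
\eeq
For $x\neq0$ the explicit terms have a unique nondegenerate minimum. For $x=0$ they are minimized on the whole ring
\beq
|y|=b\equiv\sqrt{4m\rho},
\eeq
and the minima for $x\ne0$ fill the exterior of this ring. This is the impulse approximation of Ref.~\cite{HC}.

We need the radius of the ring to one more order. Suppose first that the small hole does not spin. Let $R=1/\zeta$ be its areal radius, and $\theta$ the angle from the outgoing direction. A generator with impact parameter $b_*$ obeys $\zeta''+\zeta=3m\zeta^2$, with $\zeta(0)=0$ and $\zeta'(0)=1/b_*$. Iterating,
\beq
\zeta=\frac{\sin\theta}{b_*}+\frac{m(1-\cos\theta)^2}{b_*^2}+\zeta_2(\theta)+O\!\left(\frac{m^3}{b_*^4}\right),
\eeq
where
\beq
\zeta_2(\pi)=\frac{6m^2}{b_*^3}\int_0^\pi\!\sin^2\theta\,(1-\cos\theta)^2d\theta=\frac{15\pi m^2}{4b_*^3}.
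\eeq
This is the known second-order bending of light~\cite{Epstein}. The generator meets the caustic at $\theta=\pi$. Solving $\zeta(\pi)=1/R$, we find
\beq
\label{eq:bstar}
b_*^2=4mR\left[1+\frac{15\pi}{32}\sqrt{\frac mR}+O\!\left(\frac mR\right)\right],
\eeq
with $R=\rho+\tO(m)$. All generators of the ring end at one point, $x_\infty(\rho)=O(\eps^2)$.

A spin on the small hole does not affect these statements at the accuracy we need. Its leading effect is to translate the lens by a constant vector of order $m$~\cite{SerenoDeLuca}, which leaves the radius (\ref{eq:bstar}) unchanged. Moreover, by Eqs.~(3)--(6) of Ref.~\cite{GHR}, the generators that end at radius $R\gg m$ do so within $O(m^2/R)$ in position, and $O(m^{5/2}R^{-3/2})$ in time, of a single event. For $R\sim1$ these spreads are $O(\eps^4)$ and $O(\eps^5)$. Since the generators have slope $O(\eps)$, both change $T_\infty$ around the ring by only $O(\eps^5)$.

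\subsection{The Finite-Mass Correction}
\label{sec:correction}

Take $\rho\sim1$, $|x|\lesssim\eps$ and $|y|\sim\eps$. The path $X^\mu(s)$ that defines $T_\infty$ has
\beq
\label{eq:scalings}
x(s),\ \dot x=O(\eps),\quad U=\tO(\eps^2),\quad \dot U=O(m/r).
\eeq
Because this path is stationary, the change in the delay can be evaluated along it:
\begin{align}
T-T_\infty={}&\frac12\int_{-\rho}^{s_1}(K+J+N)_{\mu\nu}\dot X^\mu\dot X^\nu\,ds\nonumber\\
&-\left[F(y)-F_\infty(y)\right]+\tO(\eps^5).
\label{eq:variation}
\end{align}
The remainder is estimated in Appendix~\ref{app:second}. We will see that every term is $\tO(\eps^4)$.

To find the crease we also need the dependence on the direction $\hat y=y/|y|$ when $x=O(\eps^2)$. In that case
\beq
\label{eq:broken}
x(s)=\lambda(s)\,y+\tO(\eps^2),\quad \lambda=\min(1,\,1+s/\rho),
\eeq
and paths with equal $|y|$ are rotations of one another up to a relative error $\tO(\eps)$. We take the terms of Eq.~(\ref{eq:variation}) in turn.

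\subsubsection{Background curvature}

By Eq.~(\ref{eq:scalings}), $\int|\dot U|ds=\tO(\eps^2)$ and $\int\dot U^2ds=O(\eps^3)$. A term of weight $n$ in $K$ therefore contributes $\tO(\eps^n)$, unless it contains $dU^2$. In that case it contributes $\tO(\eps^{n-1})$, but property (b) forces $n\ge6$. Only the weight-4 terms can thus exceed $\tO(\eps^5)$. By property (c), their contribution is independent of $\hat y$ up to $\tO(\eps^5)$.

\subsubsection{Terms of second order in the mass}

The term $N$ contributes $\tO(m^2)=\tO(\eps^4)$. By Eq.~(\ref{eq:bounds}), its contributions on two paths a distance $O(\eps)$ apart differ by $\tO(m^2\eps\int ds/r)=\tO(\eps^5)$.

\subsubsection{Terms of first order in the mass}

By Eq.~(\ref{eq:Jbound}), $J_{ss}$ contributes $\tO(\eps^4)$. Every other component comes with a factor $\dot x$ or $\dot U$ and contributes $\tO(\eps^5)$. To the same accuracy we may set $U=0$ in $J_{ss}$.

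Since $W_{AB}(s)$ is bounded, the homogeneous term $J^{(1)}_{ss}$ does not contribute to Eq.~(\ref{eq:WJ}). Taylor expansion of the rest gives
\begin{align}
J_{ss}={}&J^{(1)}_{ss}-W_{AB}(s)\,x^Ax^B\nonumber\\
&+c(s)|x|^2+O(m|x|^3/r),
\end{align}
with $c=O(m)$. The third term is rotationally invariant and the last integrates to $\tO(\eps^5)$. The second contributes
\beq
-\frac12\,y^Ay^B\int_{-\rho}^{s_1}\lambda^2\,W_{AB}\,ds .
\eeq

The part of $J^{(1)}_{ss}$ that is not rotationally invariant has no quadratic term at the axis, so it is $O(m|x|^3/r^2)$. Its integral is dominated by $|s|\sim|y|$. With an error $\tO(\eps^5)$ we may set $x(s)=y$ in it and extend the integral over all $s$. We evaluate the resulting contribution in Appendix~\ref{app:local}. It is
\beq
\label{eq:Tloc}
T_{\rm loc}(y)=|y|\,C\cdot y-\tfrac23\,m\,\cE_{AB}\,y^Ay^B .
\eeq
Here $C=O(m)$ is a constant vector, and
\beq
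\cE_{AB}=R_{\mu\langle A|\nu|B\rangle}\,u^\mu u^\nu\big|_{\cP}
\eeq
is the transverse trace-free tidal field that the small hole feels as it crosses the horizon.

\subsubsection{The final condition}

The difference $F-F_\infty$ is smooth, is $O(m)$, and begins at quadratic order in $y$. In our gauge, its trace-free Hessian is the linearized shear $\sigma_{AB}$ of the event horizon on the axis at $s_1$. The linearized Sachs equation is $\dot\sigma_{AB}=-W_{AB}$, and $\sigma_{AB}\to0$ at late times. The direction-dependent part of $-(F-F_\infty)$ is therefore
\beq
-\frac12\,y^Ay^B\int_{s_1}^\infty W_{AB}\,ds+\tO(\eps^5).
\eeq

\subsection{The Result and Its Accuracy}

For $|x|\lesssim\eps$ and $|y|\sim\eps$ we have found
\beq
\label{eq:accuracy}
T=T_\infty+\tO(\eps^4).
\eeq
Since $T_\infty$ varies by $O(\eps^2)$ over this region, the finite size of the large hole first matters at relative order $\eps^2$. For $x=O(\eps^2)$ we have the sharper result
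\beq
\label{eq:T}
T=T_\infty+f(|y|)+|y|\,C\cdot y-\tfrac12Q_{AB}y^Ay^B+\tO(\eps^5),
\eeq
where $f=\tO(\eps^4)$ and
\begin{align}
Q_{AB}(\rho)={}&\int_{-\rho}^0\Big(1+\frac s\rho\Big)^2W_{AB}\,ds+\int_0^\infty W_{AB}\,ds\nonumber\\
&+\tfrac43\,m\,\cE_{AB}.
\label{eq:Q}
\end{align}
The arbitrary slice $s_1$ has dropped out. The tensor $Q_{AB}$ is gauge invariant and proportional to $m$, and its integrals need no regularization. We write its eigenvalues as $\pm|Q|$, where $Q=Q_{AB}e^Ae^B$.

Because Eq.~(\ref{eq:bounds}) includes derivatives, these estimates can be differentiated with respect to $x/\eps$, $y/\eps$ and $\rho$. Appendix~\ref{app:validity} shows that other paths do not compete for the minimum, and treats the two ends $\rho\ll1$ and $\rho\to D$.

\section{Event Horizon Caustics and Creases}
\label{sec:crease}

\subsection{Generators that Form the Crease}

By Eq.~(\ref{eq:accuracy}), the minimum of $T$ remains unique and nondegenerate unless $x-x_\infty=\tO(\eps^3)$. For such $x$ we first minimize over $|y|$ at fixed $\hat y$. This step is nondegenerate, since $\partial^2T/\partial|y|^2\simeq2/\rho$ on the ring. The correction to $T_\infty$ therefore moves the ring by $\tO(\eps^3)$, and this displacement changes $T$ by only $\tO(\eps^6)$.

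On the ring, $\partial T_\infty/\partial x=-(b/\rho)\,\hat y+\tO(\eps^2)$. Suppose that $Q(\rho)\ne0$. Orient the transverse axes so that $Q_{AB}={\rm diag}(|Q|,-|Q|)$, and write $\hat y=(\cos\varphi,\sin\varphi)$. Up to a constant, Eq.~(\ref{eq:T}) becomes
\beq
\label{eq:ring}
T=-\frac b\rho\left(\xi_1\cos\varphi+\xi_2\sin\varphi\right)+b^2|Q|\sin^2\varphi+\tO(\eps^5),
\eeq
where $\xi=x-x_\infty-b\rho\,C$. The vector $C$ only shifts the origin.

We now minimize the explicit terms, which are of order $\eps^4$. If $\xi_1\ne0$, the minimum has $\cos\varphi$ of the same sign as $\xi_1$. On that half of the circle $T$ is a strictly convex function of $\sin\varphi$, and the minimum is unique and nondegenerate. If $\xi_1=0$, there are two equal minima, $\varphi$ and $\pi-\varphi$, with
\beq
\label{eq:xi2}
\xi_2=2b\rho|Q|\sin\varphi ,
\eeq
provided that $|\xi_2|<2b\rho|Q|$. They merge into a quartic minimum at $|\xi_2|=2b\rho|Q|$. Beyond this value there is again one nondegenerate minimum.

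This pattern is stable under the remainder in Eq.~(\ref{eq:ring}). Indeed, the difference between the two minima has a nonzero derivative with respect to $\xi_1$. At each quartic minimum, $\xi_1$ and $\xi_2$ independently control the linear and quadratic terms in $\varphi$, which is the stable cusp (or $A_3$) unfolding.

The crease set on each slice is therefore an arc. Two generators enter at each of its interior points, and it ends at two caustic points. As $\rho$ varies, the arc sweeps out a narrow ribbon.

\subsection{Properties of the Crease}

\subsubsection{Length}

Let $L_c$ be the length of the crease set along its center, from $v=-\infty$ up to a fixed large multiple of $m$ from the small hole. The caustic of the reference horizon is orthogonal to the generators that enter through it. For a nonspinning small hole, with $f_R=1-2m/R$, this gives $f_R^2\,dt^2=(1-f_Rb_*^2/R^2)\,dR^2$ in Schwarzschild coordinates. Its line element is then
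\beq
dL_c^2=-f_R\,dt^2+\frac{dR^2}{f_R}=\frac{b_*^2}{R^2}\,dR^2 .
\eeq
Inserting Eq.~(\ref{eq:bstar}),
\beq
\frac{dL_c}{dR}=2\sqrt{\frac mR}+\frac{15\pi}{32}\frac mR+O\!\left[\Big(\frac mR\Big)^{3/2}\right].
\eeq
A spin on the small hole affects only the last term. The finite-mass correction multiplies this expression by $1+\tO(m)$, uniformly in $R$ (Appendix~\ref{app:small}), and the integral stops at $R=D+\tO(m)$. Hence
\beq
\label{eq:length}
L_c=4\sqrt{\frac\mu\kappa}+\frac{15\pi}{32}\,m\ln\frac Dm+O(m).
\eeq
For $\kappa=1/4$, the first term is the value $8\sqrt\mu$ of Ref.~\cite{HC}.

\subsubsection{Width and orientation}

By Eq.~(\ref{eq:xi2}), the crease extends along the eigenvector of $Q_{AB}$ with negative eigenvalue, and its width is
\beq
\label{eq:width}
w(\rho)=8\sqrt m\,\rho^{3/2}\,|Q(\rho)|+\tO(m^2).
\eeq
This is of order $m^{3/2}M^{-1/2}$. In the far past it tends to $8\sqrt{mD^3}\,|Q(D)|$, where Eqs.~(\ref{eq:Psi}) and (\ref{eq:Q}) give
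\beq
Q(D)=\frac1{\kappa D}\int_{-\infty}^\infty e^{-\kappa|v|}\,\Psi(v)\,dv+\frac43\,m\,\cE_{AB}e^Ae^B .
\eeq

\subsubsection{Area}

To leading order, the metric induced on a null hypersurface whose generators have slope $p=\dot x$ is $|dx-p\,ds|^2$. On the crease $p=(b/\rho)\hat y=O(\eps)$, while the crease itself drifts with $dx/ds=\tO(\eps^2)$. Its area element is therefore $(b/\rho)|\cos\varphi|\,d\rho\,d\xi_2$. Using Eq.~(\ref{eq:xi2}) with $|\varphi|<\pi/2$, we obtain
\beq
\label{eq:creasearea}
\frac{dA_{\rm crease}}{d\rho}=4\pi m\,\rho\,|Q(\rho)|+\tO(m^{5/2}).
\eeq
This holds on every closed interval in $0<\rho\le D$ on which $Q\ne0$. Summing over such intervals,
\beq
\label{eq:liminf}
\liminf_{m\to0}\frac{A_{\rm crease}}{m^2}\ \ge\ \mathcal A\equiv4\pi\int_0^D\rho\,\frac{|Q(\rho)|}{m}\,d\rho .
\eeq
We write an inequality because the part of the crease near the small hole has not been counted.

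The number $\mathcal A$ depends on $a$ and on the geodesic, but not on the mass ratio. The $M=\infty$ model has no such contribution. There the crease at distances $\rho\sim M$ has width $O(m^2)$ and area $O(m^{5/2})$, and it is absent altogether if the small hole does not spin.

\subsection{The Crease Does Not Vanish}

It remains to exclude a cancellation among the terms of Eq.~(\ref{eq:Q}). Differentiating three times,
\beq
\frac{d^3}{d\rho^3}\left[\rho^2Q_{AB}(\rho)\right]=2W_{AB}(-\rho).
\eeq
Thus $Q$ cannot vanish on an interval unless $\Psi$ vanishes on the corresponding interval of $v$. In particular, $\mathcal A>0$ if $\Psi(v)\ne0$ for some $v<0$.

We test this at early times, for a small hole that falls from rest at infinity ($E=1$) and arrives from the direction $\hat n$. Its distance grows as $r_p\propto|v|^{2/3}$ toward the past. It then produces a slowly varying tidal field $m(\delta_{ij}-3\hat n_i\hat n_j)/r_p^3$, up to relative corrections that vanish as $v\to-\infty$. The harmonic components of this field are $z_n\propto mY^*_{2n}(\hat n)/r_p^3$. The response of the horizon to such a field is known~\cite{Poisson,CPY}.

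For $a\ne0$, the leading response is a nonzero constant times
\beq
\sum_{n=-2}^2 n\gamma\,(1+in\gamma)(1+4n^2\gamma^2)\,z_n\;{}_2Y_{2n}(\theta,\psi).
\eeq
Here $\gamma=a/(r_+-r_-)$, and $(\theta,\psi)$ are ingoing Kerr angles; see Eqs.~(71) and (75) of Ref.~\cite{CPY}. Along the axis $\theta$ is constant and $\psi=\Omega v+{\rm const}$. The terms therefore have different frequencies and cannot cancel. The harmonics ${}_2Y_{2,\pm2}\propto(1\mp\cos\theta)^2$ have no common zero, and $z_{\pm2}\ne0$ unless $\hat n$ lies along the spin. Hence $\mathcal A>0$ whenever $\hat n$ is off the spin axis, and in particular whenever $L_z\ne0$.

For $a=0$, the leading response is a nonzero constant times $\sum_n(dz_n/dv)\,{}_2Y_{2n}$. On the axis this gives
\beq
|\Psi|\propto m\sin^2\vartheta\,\left|\frac{d}{dv}\,r_p^{-3}\right| ,
\eeq
where $\vartheta$ is the angle swept out during the plunge. For specific angular momentum $0\le L<4$,
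\beq
\vartheta=\int_2^\infty\frac{L\,dr}{r^2\sqrt{2/r-(1-2/r)L^2/r^2}} .
\eeq
This is strictly increasing in $L$. Hence $\mathcal A>0$ except possibly on the discrete set of $L$ where $\vartheta$ is a multiple of $\pi$. That set includes the radial plunge, for which $Q=0$ by symmetry.

\section{Area Carried by New Generators}
\label{sec:area}

\subsection{Plunges into Kerr}

The energy and angular momentum radiated to infinity are $O(m^2)$. By the first law, the total area increase is
\beq
\Delta A=\frac{8\pi\mu}{\kappa}+O(m^2)=8\pi mD+O(m^2).
\eeq
Following Ref.~\cite{HC}, let $\Delta A_c$ be the area of the final horizon occupied by generators that entered through the crease set.

The generators that come from the initial large hole are those that still minimize $T$ at $v=-\infty$, where $R=D+\tO(m)$. By Eq.~(\ref{eq:accuracy}), they fill the exterior of a curve lying within $\tO(\eps^3)$ of the reference ring. On the slice $s=s_1$ this curve encloses an area $\pi b_*^2[1+\tO(m)]$. The later evolution changes this area by a relative amount $O(m)$ at most. The enclosed generators that come from the initial small hole occupy an area $O(m^2)$~\cite{EM,GHR}, and all the others are new. Equation~(\ref{eq:bstar}) then gives
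\beq
\Delta A_c=\frac{4\pi\mu}{\kappa}\left[1+\frac{15\pi}{32}\sqrt{\frac mD}+\tO(m)\right],
\eeq
and so
\beq
\label{eq:fraction}
\frac{\Delta A_c}{\Delta A}=\frac12+\frac{15\pi}{64}\sqrt{\frac{\kappa m}{E-\Omega L_z}}+\tO\!\left(\frac mM\right).
\eeq
The fraction $1/2$ thus extends to Kerr, and it is always approached from above. For a fall from rest at infinity into Schwarzschild, the excess is $\frac{15\pi}{128}\sqrt{m/M}\approx0.37\sqrt{m/M}$, whatever the angular momentum.

\subsection{Comparison with an Exact Solution}

The absence of any further term at order $\sqrt m$ can be checked in the Schwarzschild--de Sitter merger of Ref.~\cite{GadiouxWang}, which needs no matching. There the large horizon is the past light cone of a point at future infinity. If $\ell$ is the de Sitter radius, then $D=1/\kappa=\ell$ and $\Delta A=8\pi m\ell+O(m^2)$.

The orbit equation $\zeta''+\zeta=3m\zeta^2$ does not involve $\ell$. Equation~(\ref{eq:bstar}) therefore still holds, with $b_*=\lim R\sin\theta$ at late times. A generator enters through the caustic if, traced backward, it reaches $\theta=\pi$ before the past cosmological horizon at $R=\ell+O(m)$. On the final sphere of radius $\ell$, the corresponding cap has area
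\beq
2\pi\ell^2\Big(1-\sqrt{1-b_*^2/\ell^2}\Big)=\pi b_*^2\left[1+O(m/\ell)\right].
\eeq
The fraction is $\frac12+\frac{15\pi}{64}\sqrt{m/\ell}+O(m/\ell)$, as in Eq.~(\ref{eq:fraction}). For small $m$, this also accounts for the dominance of the caustic generators observed in Ref.~\cite{GadiouxWang}.

\section{Conclusions}
\label{sec:conclusions}

We have described the crease set of an extreme mass-ratio merger at finite mass ratio, allowing both holes to spin. The description rests on Eq.~(\ref{eq:accuracy}): along the whole caustic, the event horizon agrees with the $M=\infty$ horizon up to relative corrections $\tO(m/M)$. At the first two orders, the only role of the large hole is to end the caustic at the affine distance $D$. The length (\ref{eq:length}) and the area fraction (\ref{eq:fraction}) follow, and they depend only on $m$ and $D$.

At the next order the geometry depends on the whole plunge, through the tensor $Q_{AB}$ of Eq.~(\ref{eq:Q}). The caustic line becomes a ribbon of length $\sim\sqrt{mM}$ and width $\sim\sqrt{m^3/M}$. The large mass cancels in the product. Consequently the limit $m/M\to0$ cannot be taken before computing the crease area. For a nonspinning small hole, $A_{\rm crease}/m^2$ is zero at $M=\infty$, yet it stays bounded away from zero as $m/M\to0$ for generic plunges from rest at infinity.

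These results have several limitations. They are derived within matched asymptotic expansions, under inputs (i)--(iii) of Sec.~\ref{sec:assumptions}; we have not proved that solutions of the Einstein equations admit such expansions. They are not uniform as $\kappa\to0$, or as $D$ becomes very small or very large. We have not computed the order-$m/M$ term of the area fraction. Finally, we have shown that $\mathcal A$ is positive, but we have not evaluated it. Doing so for a given orbit requires only the linear Teukolsky solution along one horizon generator.

\appendix

\section{Coordinates along a Kerr Generator}
\label{app:coords}

In Gaussian null coordinates based on the horizon, the metric is
\begin{align}
g={}&-2\,dV\left(dU+U\beta_A\,dx^A+\tfrac12U^2\alpha\,dV\right)\nonumber\\
&+q_{AB}\,dx^Adx^B .
\label{eq:gnc}
\end{align}
Here $V$ is affine on each generator and vanishes on the bifurcation surface. The Killing field is $\chi=\kappa(V\partial_V-U\partial_U)$, so $\alpha$, $\beta_A$ and $q_{AB}$ are smooth functions of $UV$ and $x$. We take $x$ to be normal coordinates for $q_{AB}|_{U=0}$, centered on the axis, where the Gaussian curvature is $\cG$.

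Rescaling $V$ by a function of $x$ changes $\beta_A|_{U=0}$ by a gradient. We use the value of this function at $x=0$ to set $k\cdot u=-1$. We use its first and second derivatives to set $\beta_A=\partial_{(A}\beta_{B)}=0$ there. On $U=0$ we then have $\beta_Adx^A=\beta_0\,x\wedge dx+O(|x|^2)dx$, where $x\wedge dx=x^1dx^2-x^2dx^1$.

At $U=V=x=0$ all first derivatives of the metric vanish. With a prime denoting $\partial/\partial(UV)$, we have there
\beq
R_{UAVB}=-\tfrac12\left(\partial_B\beta_A+q'_{AB}\right).
\eeq
The vacuum equation $R_{AB}=-2R_{U(A|V|B)}+\cG\delta_{AB}=0$ gives $q'_{AB}=-\cG\delta_{AB}$. Through weight 4, therefore,
\begin{align}
g={}&-2\,dU\,dV+(1-\cG UV)\,dx\cdot dx-\alpha_0U^2dV^2\nonumber\\
&-2\beta_0U\,(x\wedge dx)\,dV-\tfrac13\cG\,(x\wedge dx)^2 .
\end{align}
The only term of the full metric that is linear in $(U,x)$ is the one proportional to $\cG UV$. It is removed by the substitution
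\beq
x\to\left(1+\tfrac12\cG UV\right)x,\qquad V\to\left(1+\tfrac14\cG|x|^2\right)V .
\eeq
This gives property (b), and leaves the weight-4 part
\begin{align}
K_4={}&-\alpha_0U^2dV^2-2\beta_0U(x\wedge dx)dV+\cG\,U\,x\cdot dx\,dV\nonumber\\
&-\tfrac12\cG|x|^2dU\,dV-\tfrac13\cG(x\wedge dx)^2 ,
\end{align}
which is rotationally invariant.

Finally, let $c^A=u^A$ at $\cP$, and make the null rotation
\beq
x\to x+cU,\qquad V\to D+s+c\cdot x+\tfrac12|c|^2U .
\eeq
It preserves $\eta$ and brings $u$ to the form $\partial_U+\frac12\partial_s$. It changes each term of $K$ only by terms of higher weight. Properties (a)--(c) follow.

\section{The Local Term}
\label{app:local}

Here we derive Eq.~(\ref{eq:Tloc}) and show that $W_{AB}(s)$ is bounded. We first reduce both statements to a gauge-invariant calculation, and then carry out that calculation in a convenient background.

\subsection{Reduction to a Curvature Integral}

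On $U=0$, expand $W_{AB}(s,x)$ about $\cP$ in homogeneous terms:
\beq
W=W^{(-3)}+W^{(-1)}+O(m).
\eeq
Define the flat-space operator
\beq
\label{eq:Dop}
\mathcal D[h]_{AB}=\partial_s\partial_{\langle A}h_{B\rangle s}-\tfrac12\partial_{\langle A}\partial_{B\rangle}h_{ss}-\tfrac12\partial_s^2h_{\langle AB\rangle}.
\eeq
Then $W^{(-3)}=\mathcal D[h^0]$. The term $W^{(-1)}$ is $\mathcal D[J^{(1)}]$ plus cross terms between $h^0$ and the part of $K$ that is quadratic in $(U,x)$.

One cross term comes from removing the trace with $q_{AB}$ instead of $\delta_{AB}$, and is rotationally invariant. The others are products of Christoffel symbols. They contain $K$ only through $\Gamma_{\mu ij}[K]$ on $U=0$, where $i,j\in\{s,A\}$ are tangent to the horizon. Terms of $K$ with two or more factors of $U$ or $dU$ do not contribute to these symbols.

The remaining quadratic terms of $K$ either have weight 4, and are rotationally invariant, or have the form $Ux\,dx\,dx$ or $xx\,dx\,dU$. The latter contribute only $\Gamma_{UAB}\propto x$. This multiplies $\Gamma_{sss}[h^0]=\frac12\partial_sh^0_{ss}$, whose integral over $s$ vanishes.

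The terms of $\mathcal D[J^{(1)}]$ that contain $\partial_s$ also integrate to zero, because $\partial J^{(1)}=O(m|x|/|s|)$ at large $|s|$. Up to a rotationally invariant tensor field, we are left with
\beq
\label{eq:I}
I_{AB}(y)\equiv\int_{-\infty}^\infty W^{(-1)}_{AB}(s,y)\,ds=-\partial_{\langle A}\partial_{B\rangle}T_{\rm loc}(y).
\eeq
The kernel of $\partial_{\langle A}\partial_{B\rangle}$ is spanned by $1$, $y^A$ and $|y|^2$. Since $T_{\rm loc}$ is homogeneous of degree two and has zero angular average, Eq.~(\ref{eq:I}) determines it.

The retarded field is the Detweiler--Whiting singular field plus a smooth field~\cite{DW,PPV}. Only the singular field contributes to $W^{(-1)}$. In Riemann normal coordinates at $\cP$, this contribution is linear in the Weyl tensor at $\cP$, and is built covariantly from that tensor, $u$ and $k$.

The horizon is totally geodesic, so it is a coordinate hyperplane in those normal coordinates. Our coordinates $(s,x)$ on it differ from them by cubic terms, which are fixed by the symbols $\Gamma_{\mu ij}[K]$ just discussed. These terms respect rotations, except for a shift $s\to s+O(|x|^3)$. The shift changes $W^{(-1)}$ by a total $s$ derivative that vanishes on the axis.

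We may therefore decompose under rotations of $x$. In the tetrad $(k,\partial_U,e,\bar e)$, the background has $\Psi_0=\Psi_1=0$. The scalars $\Psi_2$, $\Psi_3$ and $\Psi_4$ generate the angular harmonics $|n|=0$, $1$ and $2$, respectively. The $|n|=1$ part of $T_{\rm loc}$ necessarily has the form $|y|\,C\cdot y$. Its $|n|=2$ part is determined by $\Psi_4$ alone, that is, by $R_{U\langle A|U|B\rangle}=\cE_{AB}$. So is the value of $W^{(-1)}$ on the axis. Both can thus be computed in any vacuum background that has only this curvature component.

\subsection{Evaluation in a Plane Wave}

Consider the plane wave
\beq
g=-2\,dU\,ds-(\cE xx)\,dU^2+dx\cdot dx ,
\eeq
where $\cE xx=\cE_{AB}x^Ax^B$, and the worldline $U=\tau$, $s=\tau/2$, $x=0$. To linear order in the curvature, the trace-reversed singular field in vacuum is~\cite{DW,PPV}
\beq
\bar h_{\mu\nu}=2m\sum_\pm\frac{u^\pm_\mu u^\pm_\nu}{|\partial_\tau\sigma|_\pm}-2m(\tau_+-\tau_-)R_{\mu\alpha\nu\beta}u^\alpha u^\beta .
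\eeq
Here $\sigma$ is the world function and $\tau_\pm$ are the advanced and retarded proper times. The vector $u^\pm$ is the four-velocity at $\tau_\pm$, parallel transported to the field point.

Geodesics obey $d^2x^A/dU^2=-\cE_{AB}x^B$. For a field point $(0,s,x)$ this gives
\beq
2\sigma=|x|^2+2s\tau-\left(1+\tfrac13\cE xx\right)\tau^2 .
\eeq
Thus $\tau_\pm=s\pm r$ at zeroth order, with $r^2=s^2+|x|^2$, and
\beq
|\partial_\tau\sigma|_\pm=\tilde r\equiv\sqrt{r^2+\tfrac13|x|^2\,\cE xx}\,.
\eeq
Parallel transport preserves $u_s=-1$, and $du^A/dU=-\cE_{AB}x^B$ gives $u^\pm_A=\frac12\tau_\pm\cE_{AB}x^B$. After trace reversal,
\begin{align}
h_{ss}&=\frac{4m}{\tilde r}=\frac{4m}{r}-\frac{2m\,|x|^2\,\cE xx}{3r^3},\\
h_{sA}&=-\frac{2ms}{r}\,\cE_{AB}x^B,\\
h_{AB}&=\frac{2m}{\tilde r}\,\delta_{AB}-4mr\,\cE_{AB}.
\end{align}

As a check, $\delta R_{ss}=0$ requires $\partial_A\partial_Ah_{ss}+\partial_s^2h_{AA}=2\partial_s\partial_Ah_{sA}$. At order $\cE$, both sides equal $m\,(\cE xx)\,(12|x|^2/r^5-8/r^3)$.

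On the axis, for $s\ne0$, each of the three terms of Eq.~(\ref{eq:Dop}) vanishes for this field. Hence $W^{(-1)}=0$ there, and $W_{AB}(s)$ is bounded.

Off the axis, we integrate the $O(\cE)$ part of these three terms over $s$, using $\int|x|^2r^{-3}ds=2$. They give, in order,
\beq
I_{AB}=\left(-4+\tfrac43+4\right)m\,\cE_{AB}=\tfrac43\,m\,\cE_{AB}.
\eeq
Together with Eq.~(\ref{eq:I}), this yields Eq.~(\ref{eq:Tloc}).

\section{Control of the Errors}
\label{app:validity}

\subsection{Displacement of the Path}
\label{app:second}

Equation~(\ref{eq:variation}) ignores the change $\delta x(s)$ of the path. Since the path is pinned at $s=0$, we have $|\delta x(s)|^2\le|s|\int|\delta\dot x|^2ds$. The potential $2m/r$ thus contributes to the second variation at most a multiple of
\beq
\int\frac{m|s|}{r^3}\,ds\int|\delta\dot x|^2ds=O(\eps)\int|\delta\dot x|^2ds .
\eeq
The kinetic term dominates, so the path is a nondegenerate minimum.

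By the estimates of Sec.~\ref{sec:correction}, the perturbation exerts a total impulse $\tO(\eps^3)$. It moves the path by $\tO(\eps^3)$, and this changes $T$ by $\tO(\eps^6)$.

The perturbation also shifts $U$ by $\tO(\eps^4)$. This shift feeds back into the null condition through the dependence of $g^\infty$ on $U$, and through the terms $h^0_{\mu U}\dot X^\mu\dot U$. The relative sizes of these effects are $\int mr^{-2}ds=O(\eps)$ and $m/r=O(\eps)$. The total remainder is therefore $\tO(\eps^5)$.

\subsection{Other Paths}

For $|x|\lesssim\eps$, a path with $|y|\gg\eps$ exceeds the minimum delay by about $|y|^2/2\rho\gg m$. A path with $m\lesssim|y|\ll\eps$ exceeds it by about $4m\ln(b/|y|)\gg m$. Paths that wind around the small hole are delayed further. The finite-mass corrections are much smaller than these gaps, so none of these paths can become a minimum.

For $|x|\gg\eps$, the minimizing path stays in the weak field. There the map $y\mapsto x$ has Jacobian $1+O(m/|x|^2)$, and there are no endpoints.

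\subsection{Close to the Small Hole}
\label{app:small}

For $m\ll\rho\ll1$, the relevant paths have $|x(s)|\lesssim b$, $U=\tO(m)$ and $\dot U=O(m/r)$. Their slope is $O(b/\rho)$ on an incoming leg of length $\rho$. With these values, each term of Eq.~(\ref{eq:variation}) is bounded, up to logarithms, by $m^2$, $mb^2$ or $b^4/\rho$. All of these are $O(m^2)$.

The delay $T_\infty$ still varies by order $m$ on the scale $b$. The relative correction to the ring radius, and to the slope of the entering generators with respect to the center of the crease set, is therefore $\tO(m)$ uniformly in $\rho$.

\subsection{Early Times}
\label{app:early}

The limit $\rho\to D$ needs separate treatment, since $W_{AB}\sim\Psi/V^2$ is not bounded as $V\to0$. For $0<V\le D/2$ we use Gaussian null coordinates of the perturbed spacetime, based on a smooth null hypersurface that lies within $O(m)$ of the Kerr horizon. The metric again has the form (\ref{eq:gnc}), with $V=0$ at $v=-\infty$.

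Input (iii) is the statement that $\alpha$, $\beta_A$ and $q_{AB}$, together with their derivatives with respect to $x$ and $UV$, have expansions in $m$ about their Kerr values that are uniform in $v$. The exact null condition is
\beq
\frac{dU}{dV}=\tfrac12\,q_{AB}\frac{dx^A}{dV}\frac{dx^B}{dV}-U\beta_A\frac{dx^A}{dV}-\tfrac12\alpha U^2 .
\eeq
In Hamiltonian form, the ray equations that follow from it contain no $V$ derivatives of the coefficients. Their coefficients are thus bounded on the finite interval $0<V\le D/2$.

By Gronwall's inequality, the expansion in $\eps$ of the generators at $V=D/2$ propagates with uniform errors down to $V=0$, and its coefficients have limits there. The results for $\rho<D$ therefore extend to $v=-\infty$. This is consistent with Eq.~(\ref{eq:Q}), whose weight cancels the factor $V^{-2}$. On the crease set, the two coordinate systems are related by $V=D-\rho+\tO(m)$. This gives the endpoint $R=D+\tO(m)$ used in the text.

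\end{document}
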